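\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\dtv}{\mathsf{d}_{\mathsf{TV}}}
\newcommand{\KL}[2]{\mathsf{KL}\big({#1}\,\big\|\,{#2}\big)}
\newcommand{\MI}{\mathsf{MI}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Law}{Law}

\title{A finite de Finetti theorem for weighted exchangeable \\ sequences with
arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

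\begin{document}
\maketitle

\begin{abstract}
De Finetti's theorem can fail for weighted exchangeable sequences, and the known
positive results restrict the weight functions. We show that no restriction is
needed at a typical set of coordinates. For arbitrary weights on an arbitrary
standard Borel space, the $k$-dimensional marginals of a weighted exchangeable
sequence of length $n$ are, on average, within relative entropy
$2k^2(3+\log n)/n$ of a mixture of weighted i.i.d.\ distributions. Up to the
logarithm, this is the optimal rate for ordinary exchangeable sequences. We also
prove a nonasymptotic weighted law of large numbers that holds for all weights
and all samples, and we find the optimal rate when one mixing distribution must
serve all sets of coordinates. The proofs rest on the Alexandrov--Fenchel
inequality for permanents.
\end{abstract}

\section{Introduction}

By the theorem of \citet{definetti} and \citet{hs}, every infinite exchangeable
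sequence is a mixture of i.i.d.\ sequences. \citet{df} found the finite statement
behind this fact: any $k$ terms of an exchangeable sequence of length $n$ are
within $O(k^2/n)$ of such a mixture, whatever the state space may be.

\emph{Weighted} exchangeability was studied by \citet{lauritzen} for binary
sequences, and was formulated for general spaces by \citet{tbcr} as a basis for
predictive inference under distribution shift. It requires the joint density to
be a symmetric function multiplied by $\lambda_1(x_1)\cdots\lambda_n(x_n)$, for
given positive functions $\lambda_i$. The role of i.i.d.\ mixtures is then played
by the following scheme:
\[
\textnormal{sample a measure $P\sim\mu$, then draw each $X_i$ independently with
law proportional to $\lambda_i\,\dd P$}.
\]
\citet{bcrt} asked when every infinite weighted exchangeable sequence arises in
this way, and gave necessary conditions and sufficient conditions on the weights.
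For some weights the representation is false. \citet{tang} obtained finite
versions when each weight function is bounded away from zero and infinity.

These results leave open how much of de Finetti's theorem follows from weighted
exchangeability alone. We consider three questions, in each of which the weights
are arbitrary.
\begin{itemize}
\item[Q1.] Are \emph{most} sets of $k$ coordinates close to a mixture of
weighted i.i.d.\ distributions, and how large can $k$ be?
\item[Q2.] Is there a law of large numbers, saying that the weighted empirical
distributions of the different coordinates are approximately reweightings of one
base measure?
\item[Q3.] How well can a single mixing distribution approximate all sets of $k$
coordinates?
\end{itemize}
Our main result, Theorem \ref{thm:main}, answers Q1: the approximation holds
whenever $k=o(\sqrt{n/\log n})$, uniformly over state spaces, weights and
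distributions. Even for constant weights one cannot go beyond $k=o(\sqrt n)$. Thus
the failure of de Finetti's theorem is always confined to a small fraction of the
sets of coordinates. Theorems \ref{thm:lln} and \ref{thm:common} answer Q2 and Q3
with rates that are optimal up to absolute constants.

\paragraph{General assumptions and notation.}
The state space $\Xcal$ is standard Borel, and $\Lambda$ is the set of measurable
functions from $\Xcal$ to $(0,\infty)$. We write $[n]=\{1,\dots,n\}$, and
$\Scal_n$ for the permutations of $[n]$. A subscript $I\subseteq[n]$ selects
coordinates, so that $\lambda_I=(\lambda_i)_{i\in I}$, and $Q_I$ is the law of
$X_I$ when $X\sim Q$. The average over all $k$-element sets $I$ is denoted by
$\E_{|I|=k}$. We write $H$, $\MI$ and $\mathsf{KL}$ for entropy, mutual
information and relative entropy, with natural logarithms, and $\dtv$ for total
variation distance. Pinsker's inequality states that
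$\dtv\le\sqrt{\mathsf{KL}/2}$. For a matrix $B$, we write $B_i$ for its $i$th
row and $\|B\|$ for its Frobenius norm. A matrix or vector is called positive if
all of its entries are.

\section{Exchangeability and weighted exchangeability}

\begin{definition}[Weighted exchangeability]
Let $\lambda\in\Lambda^n$. A distribution $Q$ on $\Xcal^n$ is
\emph{$\lambda$-weighted exchangeable} if the measure
\[
\dd\overline{Q}(x)=\frac{\dd Q(x)}{\lambda_1(x_1)\cdots\lambda_n(x_n)}
\]
is invariant under permutations of the coordinates. For
$\lambda\in\Lambda^\infty$, a distribution $Q$ on $\Xcal^\infty$ is
$\lambda$-weighted exchangeable if each $Q_{[n]}$ is $\lambda_{[n]}$-weighted
exchangeable.
\end{definition}

Integrating out the other coordinates shows that $Q_I$ is then
$\lambda_I$-weighted exchangeable for every finite $I$. Given a measure $P$ on
$\Xcal$, let $P\circ\lambda_i$ be the distribution proportional to
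$\lambda_i\,\dd P$, and let
$P\circ\lambda_I=\prod_{i\in I}(P\circ\lambda_i)$. Such a product is called
\emph{weighted i.i.d.}, and its average over $P\sim\mu$ is written
$(P\circ\lambda_I)_\mu$. Whenever we use this notation, $P$ is required to satisfy
$0<\int\lambda_i\,\dd P<\infty$ for $i\in I$. All factors of $P\circ\lambda_I$
share the same base measure $P$, so being weighted i.i.d.\ is a much stronger
property than independence.

\subsection{Background on the unweighted case}

The following bounds both come from comparing sampling with and without
replacement.

\begin{theorem}[Finite de Finetti theorem; \citealp{df}]\label{thm:df}
Let $Q$ be exchangeable on $\Xcal^n$, and let $\mu$ be the law of the empirical
distribution of $X\sim Q$. For every $I$ with $|I|=k$,
\[
\dtv\big(Q_I,(P^k)_\mu\big)\le\frac{k(k-1)}{2n},\qquad
\KL{Q_I}{(P^k)_\mu}\le\log\frac{n^k}{n(n-1)\cdots(n-k+1)}.
\]
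\end{theorem}

Here $Q_I$ depends only on $|I|$. A bound for every $I$ is therefore the same as a
bound on the average over $I$. With weights these two readings differ, and we will
see that only the second extends to all weights.

\subsection{Background on the weighted case}

Let $r_i=\inf_x\lambda_i(x)/\sup_x\lambda_i(x)$, computed after dividing all the
weights by any common function in $\Lambda$. \citet{bcrt} prove the de Finetti
representation for infinite sequences when $\sum_ir_i=\infty$. For finite $\Xcal$
they give an exact criterion, extending that of \citet{lauritzen}; see
\citet{ap} for the related zero-one law. For sequences of length $n$ with all
$r_i>0$, Theorem 4.1 of \citet{tang} implies
\[
\inf_\mu\,\dtv\big(Q_{[k]},(P\circ\lambda_{[k]})_\mu\big)
\le\frac{k(k-1)}{2\,(\min_{i\le k}r_i)\,\sum_{i=k+1}^nr_i}.
\]
This has the advantage of applying to a prescribed set of coordinates. However,
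conditions on the ratios $r_i$ exclude many natural weights. For the exponential
tilts $\lambda_i(x)=e^{\theta_ix}$ on $\R$, with distinct $\theta_i$, at most one
$r_i$ is nonzero.

\section{Main results}

\subsection{Framework}

Unless stated otherwise, $\lambda\in\Lambda^n$ is arbitrary, $Q$ is any
$\lambda$-weighted exchangeable distribution on $\Xcal^n$, and $X\sim Q$.

\paragraph{The de Finetti error.}
For a set of coordinates $I$, define
\[
\varepsilon(I)=\inf_\mu\,\KL{Q_I}{(P\circ\lambda_I)_\mu}.
\]

\paragraph{The weighted empirical distributions.}
The conditional law of $X_i$ given the unordered sample is
\citep{tbcr,bcrt}
\[
\widetilde P_{n,i}=\sum_{j=1}^nw_{ij}\,\delta_{X_j},\qquad
w_{ij}=\frac{\sum_{\tau\in\Scal_n:\,\tau(i)=j}\prod_{l}\lambda_l(X_{\tau(l)})}
{\sum_{\tau\in\Scal_n}\prod_{l}\lambda_l(X_{\tau(l)})}.
\]
The matrix $(w_{ij})$ is doubly stochastic. We define the \emph{effective
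dimension} by
\[
D(X)=\sum_{i,j}w_{ij}^2,\qquad D_Q=\E[D(X)].
\]
Thus $n/D(X)$ is the harmonic mean of the effective sample sizes
$1/\sum_jw_{ij}^2$. We always have $D(X)\ge1$, with equality for constant
weights. If a value occurs $N$ times in the sample, then its $N$ columns are
equal. Their entries are at most $1/N$, so together they contribute at most $1$ to
$D(X)$. Hence
\[
1\le D_Q\le\min\{n,|\Xcal|\}.
\]

\paragraph{The empirical base measure.}
By the theorem of \citet{sinkhorn}, there are unique positive vectors $u,v$ with
$\sum_jv_j=1$ such that $s_{ij}=u_i\lambda_i(X_j)v_j$ is doubly stochastic. Define
\[
\widehat P=\sum_{j=1}^nv_j\,\delta_{X_j},\qquad\textnormal{so that}\qquad
\widehat P\circ\lambda_i=\sum_{j=1}^ns_{ij}\,\delta_{X_j}.
\]
This is the nonparametric maximum likelihood estimator of the base measure in the
biased sampling model of \citet{vardi}. For constant weights it is the usual
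empirical distribution.

\begin{example}\label{ex:blocks}
Let $\Xcal=[n]$ and $1\le m\le n/2$. Start from the $n\times n$ block diagonal
matrix with $m$ blocks
$\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, followed by an
all-ones block of size $n-2m$. Replace its zeros by a small $\eta>0$, and let
$\lambda_i$ be the $i$th row. Let $X$ be a random permutation of $[n]$ with
probabilities proportional to $\prod_i\lambda_i(X_i)$. Its law is
$\lambda$-weighted exchangeable.

As $\eta\to0$, the probability that $\{X_1,X_2\}=\{1,2\}$ tends to $1$. Under a
weighted i.i.d.\ law whose base measure gives masses $p,q$ to the points $1,2$,
this probability is zero if $pq=0$, and otherwise is at most
\[
\frac{5pq}{(2p+q)(p+2q)}\le\frac59.
\]
So, however large $n$ is, $Q_{\{1,2\}}$ can be at total variation distance more
than $2/5$ from every weighted i.i.d.\ mixture. A theorem for all weights must
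allow exceptional sets of coordinates.
\end{example}

\subsection{Main theorems}

The first theorem says that exceptional sets are rare. The theorems of this
subsection are proved in Section \ref{sec:proofs}.

\begin{theorem}[De Finetti's theorem for arbitrary weights]\label{thm:main}
For every $1\le k\le n$,
\[
\E_{|I|=k}\,\varepsilon(I)\le\frac{2k^2}{n}\,(3+\log D_Q)
\le\frac{2k^2}{n}\,(3+\log n).
\]
\end{theorem}

By Pinsker's and Jensen's inequalities, the average total variation distance from
$Q_I$ to the weighted i.i.d.\ mixtures is at most $k\sqrt{(3+\log n)/n}$. Note that
the error is computed separately for each fixed $I$, with its own weights
$\lambda_I$, and is averaged only afterwards. For constant weights we recover the
order of the relative entropy bound in Theorem \ref{thm:df}.

The weighted law of large numbers of \citet{bcrt} asks that $\widetilde P_{n,i}$
converge to $P\circ\lambda_i$ for every $i$ when $X\sim P\circ\lambda$, and it holds
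only for some weights. The next result is a finite-sample counterpart, with the
empirical base measure in place of $P$.

\begin{theorem}[Law of large numbers for arbitrary weights]\label{thm:lln}
For every sample $X\in\Xcal^n$,
\[
\frac1n\sum_{i=1}^n\KL{\widetilde P_{n,i}}{\widehat P\circ\lambda_i}
\le\frac{D(X)-1}{n}.
\]
Moreover, $D(X)\le41\sum_{i,j}s_{ij}^2$.
\end{theorem}

The weights $w_{ij}$ are ratios of permanents, and permanents are hard to compute
exactly \citep{valiant}. The second claim shows that the quality of the
approximation can be certified from $(s_{ij})$ alone. Sinkhorn scaling was used as
a proxy for these ratios by \citet{bs}. Entropy arguments compare the \emph{value}
of a permanent with its Sinkhorn approximation for dense graphs \citep{ck} and for
matrices of low nonnegative rank \citep{acss}. Theorem \ref{thm:lln} compares the
ratios themselves, for every positive matrix and with no logarithmic loss.

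In Theorem \ref{thm:main} the mixing distribution may depend on $I$. If it is not
allowed to, the law of $\widehat P$ is the natural choice.

\begin{theorem}[A common mixing distribution]\label{thm:common}
Let $\widehat\mu$ be the law of $\widehat P$. There is an absolute constant $C$ such
that, for every $1\le k\le n$,
\[
\E_{|I|=k}\,\KL{Q_I}{(P\circ\lambda_I)_{\widehat\mu}}\le C\,\frac{k\,(k+D_Q)}{n}.
\]
\end{theorem}

\subsection{Sharpness of the rates}

The following lower bounds are proved in Appendix \ref{app:lower}.

\begin{proposition}\label{prop:lower}
Let $\Xcal=[n]$ and $1\le k\le n$.
\begin{enumerate}
\item[(a)] If the weights are constant and $X$ is a uniformly random permutation,
then $D_Q=1$ and $\varepsilon(I)\ge k(k-1)/(2n)$ whenever $|I|=k$.
\item[(b)] In Example \ref{ex:blocks} with $\eta$ small enough, $D_Q\le3m$, and
every $\mu$ satisfies
\[
\E_{|I|=k}\,\KL{Q_I}{(P\circ\lambda_I)_\mu}\ge\frac{km}{50n}.
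\]
\end{enumerate}
\end{proposition}

For $k\ge2$ we thus have the following picture of the worst-case average error.
\begin{itemize}
\item \textbf{Mixing distribution depending on $I$.} Over all state spaces,
weights and distributions, the error lies between constant multiples of $k^2/n$
and $k^2(\log n)/n$.
\item \textbf{Common mixing distribution.} Over all problems with $D_Q\le D$, where
$1\le D\le n$, the error is of exact order $k(k+D)/n$, and $\widehat\mu$ attains
this order.
\end{itemize}
The rate in Theorem \ref{thm:lln} is optimal as well. Indeed, by convexity of
relative entropy, the expectation of its left side is at least the left side of
part (b) with $k=1$ and $\mu=\widehat\mu$.

\subsection{Infinite sequences}

Theorem \ref{thm:main} applies to the infinite sequences for which an exact
representation fails. The next consequence is proved in Appendix \ref{app:cor}.

\begin{corollary}\label{cor:infinite}
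Let $\lambda\in\Lambda^\infty$ be arbitrary, and let $Q$ be $\lambda$-weighted
exchangeable on $\Xcal^\infty$.
\begin{enumerate}
\item[(a)] If $I_n$ is a uniformly random subset of $[n]$ of size
$k_n=o(\sqrt{n/\log n})$, then $\E\,\varepsilon(I_n)\to0$.
\item[(b)] Every infinite set of indices contains a sequence $i_1<i_2<\cdots$ such
that, for every $k$, all $k$-element subsets $I$ of $\{i_k,i_{k+1},\dots\}$ satisfy
$\varepsilon(I)\le1/k$.
\end{enumerate}
\end{corollary}

\section{Discussion}

The weights decide whether an exact de Finetti representation exists. Theorem
\ref{thm:main} shows that, at typical sets of coordinates, they change the
worst-case rate of approximation by at most a logarithmic factor. We do not know
whether this factor can be removed. We also do not know whether the total
variation error is of order $k^2/n$ up to logarithms, as in Theorem \ref{thm:df}.
Our argument gives the square root of that rate, and hence the same range of $k$.

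Theorem \ref{thm:lln} also bears on conformal prediction. The method of \citet{tbcr}
is valid under any weighted exchangeable law, but it uses the weights $w_{ij}$, which
have no simple form when the $\lambda_i$ are all different. One can use $s_{ij}$
instead. Let $R_j=r(X_j;X)$ be real-valued scores, where $r$ is measurable and
symmetric in the sample $X$, and define
$\widehat p_i=\sum_js_{ij}\mathbf 1\{R_j\ge R_i\}$.

\begin{corollary}\label{cor:conformal}
For every $\alpha\in(0,1)$,
\[
\frac1n\sum_{i=1}^n\mathbb P\{\widehat p_i\le\alpha\}
\le\alpha+\sqrt{\frac{D_Q-1}{2n}}.
\]
\end{corollary}

The proof is in Appendix \ref{app:cor}. The guarantee is an average over the index
of the test point, and it is informative when the effective sample size $n/D_Q$ is
large.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Important properties}

\subsubsection{Reduction to a random permutation}

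Let $A$ be a positive $n\times n$ matrix. From now on $x,y$ denote column indices.
Write $Z=\per A$, and let $Z_{i,x}$ be the permanent of the matrix $A^{i,x}$
obtained by deleting row $i$ and column $x$. Similarly, $Z_{ij,xy}$ is the
permanent after deleting two rows and two columns. An empty permanent equals $1$.
Define a distribution on $\Scal_n$ and its matrix of marginals by
\[
\nu_A(\tau)=\frac1Z\prod_iA_{i\tau(i)},\qquad
W_{ix}=\nu_A\{\tau:\tau(i)=x\}=\frac{A_{ix}Z_{i,x}}{Z}.
\]
If $\sigma\sim\nu_A$ is conditioned on $\sigma(i)=x$, then its other coordinates
have law $\nu_{A^{i,x}}$. A \emph{scaling} of $A$ is a matrix $(u_iA_{ix}v_x)$ with
$u,v$ positive, and $S$ denotes the doubly stochastic scaling. For a nonzero vector
$v\ge0$, let $v\circ A_i$ be the probability vector proportional to
$(v_xA_{ix})_x$.

\begin{proposition}\label{prop:reduce}
Let $X\sim Q$, let $\sigma$ be uniform on $\Scal_n$ and independent of $X$, and
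define $Y$ by $Y_{\sigma(i)}=X_i$. Given $Y$, the permutation $\sigma$ has law
$\nu_A$, where $A_{ix}=\lambda_i(Y_x)$.

Moreover, let $\xi$ be a finitely valued random variable on the same probability
space, let $v=v(Y,\xi)\ge0$ be nonzero, and let $\mu$ be the law of
$P=\sum_xv_x\delta_{Y_x}$. Then, for each $I$,
\begin{equation}\label{eq:transfer}
\KL{Q_I}{(P\circ\lambda_I)_\mu}\le
\E\,\KL{\Law(\sigma_I\mid Y,\xi)}{\textstyle\prod_{i\in I}(v\circ A_i)}.
\end{equation}
\end{proposition}

\begin{proof}
By the symmetry of $\overline Q$,
\[
\mathbb P\{\sigma=\tau,\ Y\in\dd z\}
=\frac1{n!}\prod_i\lambda_i(z_{\tau(i)})\,\dd\overline Q(z),
\]
which proves the first claim. Applying $x\mapsto Y_x$ to each coordinate sends the
two laws on the right of \eqref{eq:transfer} to $\Law(X_I\mid Y,\xi)$ and
$P\circ\lambda_I$. Now use the data processing inequality and the joint convexity
of relative entropy.
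\end{proof}

Since $Y$ is a rearrangement of $X$, the matrices $W$ and $S$ agree with $(w_{ij})$
and $(s_{ij})$ up to the order of the columns. In particular $\|W\|^2=D(X)$. We may
therefore work with a fixed positive matrix $A$ and with $\sigma\sim\nu_A$.

\subsubsection{An inequality for permanents}

All three theorems use the following comparison of $W$ with a scaling of $A$. It is
proved in Appendix \ref{app:af}.

\begin{lemma}\label{lem:af}
Every positive $n\times n$ matrix $A$ has a scaling $T$, with all column sums equal
to $1$, such that
\[
W_{ix}\le2\,T_{ix}\quad\textnormal{for all $i,x$},\qquad\textnormal{and}\qquad
\sum_{i,x}\frac{W_{ix}^2}{T_{ix}}\le n+\|W\|^2-1.
\]
\end{lemma}

\subsubsection{Conditioning on random coordinates}

Let $i_1,\dots,i_n$ be a uniformly random ordering of the rows, independent of
$\sigma$, and put $J_j=\{i_1,\dots,i_j\}$. Entropies are computed for a fixed
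ordering and then averaged. For $0\le j<n$, define
\[
f_j=\E\,\MI\big(\sigma(i_{j+1});\sigma_{J_j}\big).
\]
Write $\TC(\sigma_I\mid\sigma_J)=\sum_{i\in I}H(\sigma(i)\mid\sigma_J)
-H(\sigma_I\mid\sigma_J)$ for the conditional total correlation. Conditioning
reduces entropy, so $0=f_0\le f_1\le\dots\le f_{n-1}$. By the chain rule,
\begin{equation}\label{eq:tc}
\E\,\TC\big(\sigma_{J_{j+k}\setminus J_j}\mid\sigma_{J_j}\big)
=\sum_{r=0}^{k-1}(f_{j+r}-f_j).
\end{equation}
Taking $j=0$ and setting $\beta=\frac1n\sum_i\KL{W_i}{S_i}$, we obtain
\begin{equation}\label{eq:chain}
\E_{|I|=k}\,\KL{\Law(\sigma_I)}{\textstyle\prod_{i\in I}S_i}
=\sum_{r=0}^{k-1}(f_r+\beta).
\end{equation}
Since $\nu_A=\nu_S$, the left side for $k=n$ equals $-\log\per S$. This is at most
$n$ by the van der Waerden inequality, which states that $\per S\ge n!/n^n$ for
every doubly stochastic $S$ \citep{egorychev,falikman}. The summands in
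\eqref{eq:chain} are nonnegative and nondecreasing, so
\begin{equation}\label{eq:crude}
f_j\le\frac{n}{n-j},\qquad
\E_{|I|=k}\,\KL{\Law(\sigma_I)}{\textstyle\prod_{i\in I}S_i}\le k.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Outline of proof}

Revealing a random number of randomly chosen coordinates makes small sets of the
others nearly independent. This device is due to \citet{montanari} and \citet{rt},
and \citet{bgk} use a similar conditioning argument for exchangeable sequences. It
does not by itself produce a common base measure. What remains is to control
\[
\Delta_A(I)=\inf_{v>0}\,\sum_{i\in I}\KL{W_i}{v\circ A_i}.
\]
We construct a potential $\psi(A)$ with values in $[0,\log(2\|W\|^2)]$, and show that
the average of $\Delta_A(I)$ is at most $k^2$ times the expected decrease of $\psi$
when one more coordinate is revealed. Over $n/2$ steps, the average decrease must be
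small.

\subsubsection{Constructing the potential}

For a positive vector $c$ indexed by the columns, let
\[
a_i=\sum_yc_y\frac{Z_{i,y}}{Z}=\sum_yW_{iy}\frac{c_y}{A_{iy}},
\]
and define
\[
\Psi(A,c)=\sum_i\log a_i-\sum_y\log c_y+\sum_{i,y}W_{iy}\log A_{iy},\qquad
\psi(A)=\frac1n\inf_{c>0}\Psi(A,c).
\]
The infimum of the first two terms is the logarithm of a capacity in the sense of
\citet{gurvits}, here formed from the permanental minors of $A$. We claim that
\begin{equation}\label{eq:range}
0\le\psi(A)\le\log\big(2\|W\|^2\big).
\end{equation}
By Jensen's inequality, $\log a_i\ge\sum_yW_{iy}\log(c_y/A_{iy})$. Summing over $i$
gives the lower bound, because the columns of $W$ sum to $1$.

For the upper bound, take $T_{ix}=u_iA_{ix}v_x$ from Lemma \ref{lem:af} and set
$c_x=1/v_x$. Then $a_i=u_i\sum_xW_{ix}/T_{ix}\le2nu_i$, and so
\[
\Psi(A,c)\le\sum_{i,x}W_{ix}\log(2nT_{ix})
\le\sum_{i,x}W_{ix}\log(2nW_{ix})\le n\log\big(2\|W\|^2\big).
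\]
The second step holds because $T$ and $W$ have the same total mass. The third is
Jensen's inequality with weights $W_{ix}/n$.

\subsubsection{Constructing a base measure from pairs of coordinates}

We need an elementary fact, proved in Appendix \ref{app:pairs}.

\begin{lemma}\label{lem:pairs}
For positive numbers $p_i,q_i$ and nonempty finite sets $I$, let
\[
G(I)=\sum_{i\in I}p_i\log\frac{p_i}{q_i}
-\Big(\sum_{i\in I}p_i\Big)\log\frac{\sum_{i\in I}p_i}{\sum_{i\in I}q_i}.
\]
Then $G(I)\le\sum_{i,j\in I:\,i<j}G(\{i,j\})$.
\end{lemma}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:step}
For every positive $n\times n$ matrix $A$ with $n\ge2$, and every $1\le k\le n$,
\[
\E_{|I|=k}\,\Delta_A(I)\le
k(k-1)\Big(\psi(A)-\frac1n\sum_{i,x}W_{ix}\,\psi(A^{i,x})\Big).
\]
\end{lemma}

\begin{proof}
Fix $c>0$. For $i\ne j$, define
\[
g_{ij}(x)=\sum_{y\ne x}c_y\frac{Z_{ij,xy}}{Z},\qquad
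V^j_{ix}=\frac{A_{ix}\,g_{ij}(x)}{a_j}.
\]
Note that $g_{ij}=g_{ji}$. Expanding $Z_{j,y}$ along row $i$ gives
$\sum_xA_{ix}g_{ij}(x)=a_j$, so $V_i^j=(V^j_{ix})_x$ is a probability vector. Let
\[
\mathcal R=\sum_{i}\sum_{j\ne i}\KL{W_i}{V_i^j}.
\]

We first bound $\mathcal R$ by the decrease of the potential. For the matrix
$A^{i,x}$ and the vector $c_{-x}=(c_y)_{y\ne x}$, the number that plays the role of
$a_j$ is
\[
\sum_{y\ne x}c_y\frac{Z_{ij,xy}}{Z_{i,x}}=a_j\,\frac{V^j_{ix}}{W_{ix}}.
\]
Therefore
\[
\Psi(A^{i,x},c_{-x})=\sum_{j\ne i}\log a_j-\sum_{y\ne x}\log c_y
+\E\Big[\sum_{j\ne i}\log A_{j\sigma(j)}\,\Big|\,\sigma(i)=x\Big]
-\sum_{j\ne i}\log\frac{W_{ix}}{V^j_{ix}}.
\]
Average this identity over $(i,x)$ with weights $W_{ix}/n$. Under these weights
both $i$ and $x$ are uniform, so the first three terms average to
$(1-1/n)\Psi(A,c)$. The last sum averages to $\mathcal R/n$. Since the left side is at
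least $(n-1)\psi(A^{i,x})$, we get
\begin{equation}\label{eq:drop}
\frac{\mathcal R}{n(n-1)}\le
\frac{\Psi(A,c)}{n}-\frac1n\sum_{i,x}W_{ix}\,\psi(A^{i,x}).
\end{equation}

Next we bound $\Delta_A(I)$ in terms of $\mathcal R$. Define
\[
v^I_x=\frac{\sum_{i\in I}W_{ix}}{\sum_{i\in I}a_iA_{ix}},\qquad
F(I)=\sum_{i\in I}\sum_xW_{ix}\log\frac{W_{ix}}{a_iA_{ix}v^I_x}.
\]
The numbers $\rho_i=\sum_xa_iA_{ix}v_x^I$, $i\in I$, have average $1$, so
$\sum_{i\in I}\log\rho_i\le0$. Hence
\begin{equation}\label{eq:topairs}
\Delta_A(I)\le\sum_{i\in I}\KL{W_i}{v^I\circ A_i}
=F(I)+\sum_{i\in I}\log\rho_i\le\sum_{i,j\in I:\,i<j}F(\{i,j\}),
\end{equation}
where we applied Lemma \ref{lem:pairs} in each column, with $p_i=W_{ix}$ and
$q_i=a_iA_{ix}$. The symmetry $g_{ij}=g_{ji}$ shows that
$V^j_{ix}/V^i_{jx}=(a_iA_{ix})/(a_jA_{jx})$. Consequently,
\[
\KL{W_i}{V_i^j}+\KL{W_j}{V_j^i}
=F(\{i,j\})+\sum_x(W_{ix}+W_{jx})\log\frac{W_{ix}+W_{jx}}{V^j_{ix}+V^i_{jx}}.
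\]
The last sum is nonnegative, because both vectors in it have mass $2$. Thus
$\sum_{i<j}F(\{i,j\})\le\mathcal R$. A given pair lies in a uniformly random
$k$-element set with probability $k(k-1)/(n(n-1))$, so \eqref{eq:topairs} yields
\[
\E_{|I|=k}\,\Delta_A(I)\le k(k-1)\,\frac{\mathcal R}{n(n-1)}.
\]
Combine this with \eqref{eq:drop} and take the infimum over $c$.
\end{proof}

\subsubsection{Approximating $Q_I$ by a mixture distribution}

If $k>n/4$, then \eqref{eq:transfer} with $P=\widehat P$ and \eqref{eq:crude} give
$\E_{|I|=k}\,\varepsilon(I)\le k\le4k^2/n$, which suffices. Assume from now on that
$k\le n/4$, and put $N=\lceil n/2\rceil$.

Independently of $(Y,\sigma)$, draw the ordering $i_1,\dots,i_n$ and an independent
index $j$ uniform on $\{0,\dots,N-1\}$. Set $J=J_j$ and $I=J_{j+k}\setminus J_j$.
Then $I$ is a uniformly random $k$-element set, independent of $(Y,\sigma)$. Let
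$A^{(j)}$ be the matrix obtained from $A$ by deleting the rows $J_j$ and the columns
$\sigma(J_j)$.

Conditionally on $I$, apply \eqref{eq:transfer} with $\xi=(J,\sigma_J)$. Take $v$ to
vanish on $\sigma(J)$ and to be nearly optimal for $\Delta_{A^{(j)}}(I)$ on the other
columns. This choice can be made measurably, since the infimum may be restricted to
rational vectors. The relative entropy of a joint law from a product is its total
correlation plus the relative entropies of its marginals. Averaging over $I$, we
obtain
\begin{equation}\label{eq:two}
\E_{|I|=k}\,\varepsilon(I)\le
\E\,\TC(\sigma_I\mid\sigma_J,Y)+\E\,\Delta_{A^{(j)}}(I).
\end{equation}

We bound both terms conditionally on $Y$. By \eqref{eq:crude}, $f_l\le4$ for
$l\le3n/4$, and we have $N+k-2\le3n/4$. So by \eqref{eq:tc}, the first term is
\[
\frac1N\sum_{r=0}^{k-1}\sum_{j=0}^{N-1}(f_{j+r}-f_j)
=\frac1N\sum_{r=0}^{k-1}\sum_{l=0}^{r-1}(f_{N+l}-f_l)
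\le\frac{2k(k-1)}{N}\le\frac{4k^2}{n}.
\]
For the second term, fix $j$ and condition on $(J_j,\sigma_{J_j})$. The remaining
coordinates of $\sigma$ have law $\nu_{A^{(j)}}$, and both $I$ and $i_{j+1}$ are
uniformly distributed among the remaining rows. Lemma \ref{lem:step} therefore gives
\[
\E\,\Delta_{A^{(j)}}(I)\le k(k-1)\big(\E\,\psi(A^{(j)})-\E\,\psi(A^{(j+1)})\big).
\]
The average over $j$ telescopes. By \eqref{eq:range}, it is at most
\[
\frac{k(k-1)}{N}\,\psi(A)\le\frac{2k^2}{n}\log\big(2\|W\|^2\big).
\]
Substitute the two bounds into \eqref{eq:two} and average over $Y$. Since
$2+\log2\le3$ and $\E\log\|W\|^2\le\log D_Q$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:lln}}

Let $A_{ix}=\lambda_i(X_x)$, and take $T$ from Lemma \ref{lem:af}. Both $S$ and $T$
are scalings of $A$, so $\log(S_{ix}/T_{ix})$ is a function of $i$ plus a function
of $x$. As $W$ and $S$ have the same row and column sums,
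\[
\sum_{i,x}W_{ix}\log\frac{S_{ix}}{T_{ix}}
=\sum_{i,x}S_{ix}\log\frac{S_{ix}}{T_{ix}}\ge0,
\]
where the inequality holds because $S$ and $T$ both have total mass $n$. Using
$\log t\le t-1$ and Lemma \ref{lem:af}, we deduce that
\begin{equation}\label{eq:lln}
\sum_i\KL{W_i}{S_i}\le\sum_{i,x}W_{ix}\log\frac{W_{ix}}{T_{ix}}
\le\sum_{i,x}\frac{W_{ix}^2}{T_{ix}}-n\le\|W\|^2-1.
\end{equation}
The first claim follows by data processing.

For the second, recall Young's inequality $pt\le p\log(p/q)-p+qe^t$. Take $t=bp$
with $b>0$, and note that $e^{bp}\le1+(e^b-1)p$ for $p\in[0,1]$. Summing over
coordinates shows that any probability vectors $p,q$ satisfy
\begin{equation}\label{eq:young}
b\sum_xp_x^2\le\KL{p}{q}+(e^b-1)\sum_xp_xq_x.
\end{equation}
Apply this with $b=2$ to each pair $W_i,S_i$. By \eqref{eq:lln} and the
Cauchy--Schwarz inequality, $2\|W\|^2\le\|W\|^2+(e^2-1)\|W\|\,\|S\|$. Hence
$\|W\|^2\le(e^2-1)^2\|S\|^2\le41\|S\|^2$. \qed

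\subsection{Proof of Theorem \ref{thm:common}}

The mixing distribution is now fixed, so we cannot use revealed coordinates to
define it. Instead we show that revealing them has little effect. The following
lemma is proved in Appendix \ref{app:info}.

\begin{lemma}\label{lem:info}
There is an absolute constant $C_0\ge1$ such that, for every positive $A$ and every
set of rows $J$,
\[
\sum_{i\notin J}\MI\big(\sigma(i);\sigma_J\big)\le C_0\big(|J|+\|W\|^2\big).
\]
\end{lemma}

The lemma gives $f_r\le C_0(r+\|W\|^2)/(n-r)$, and \eqref{eq:lln} gives
$\beta\le\|W\|^2/n$. For $k\le n/2$, it follows from \eqref{eq:chain} that
\[
\E_{|I|=k}\,\KL{\Law(\sigma_I)}{\textstyle\prod_{i\in I}S_i}
\le(2C_0+1)\,\frac{k\,(k+\|W\|^2)}{n}.
\]
For $k>n/2$ the same bound follows from \eqref{eq:crude}. To finish, average over $Y$
and apply \eqref{eq:transfer} with $\xi$ constant and $P=\widehat P$. \qed

\appendix

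\section{Proofs of supporting lemmas}

\subsection{Proof of Lemma \ref{lem:af}}\label{app:af}

We use the Alexandrov--Fenchel inequality for permanents, in the following form
\citep[see][]{egorychev,vanlint}. Let $M(\zeta,\zeta')$ be the permanent of a square
matrix whose first two columns are $\zeta,\zeta'$ and whose other columns are fixed
and positive. Then
\begin{equation}\label{eq:AF}
M(\zeta,\zeta')^2\ge M(\zeta,\zeta)\,M(\zeta',\zeta')
\quad\textnormal{for all real $\zeta$ and all positive $\zeta'$}.
\end{equation}
The factor $2$ in the lemma has the same origin as the factor $2$ in the correlation
inequalities for Lorentzian polynomials of \citet{bh}.

Let $L_x$ be the permanent of $A$ with its last column replaced by a copy of column
$x$. Expanding along that column gives $L_x=\sum_iA_{ix}Z_{i,n}$. Hence
\[
T_{ix}=\frac{A_{ix}Z_{i,n}}{L_x}
\]
is a scaling of $A$ with unit column sums. Since $L_n=Z$, we have $T_{in}=W_{in}$.

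Fix a row $i$, and let $b_1,\dots,b_n\in\R^{n-1}$ be the columns of $A$ with row $i$
removed. For distinct $x,y<n$, let $M$ be the form whose fixed columns are the $b_l$
with $l\notin\{x,y,n\}$. Then
\[
M(b_x,b_y)=Z_{i,n},\qquad M(b_x,b_n)=Z_{i,y},\qquad M(b_y,b_n)=Z_{i,x}.
\]
Put $h_{xy}=M(b_x,b_x)$, so that $h_{yx}=M(b_y,b_y)$. The vector
$\zeta=Z_{i,x}b_x-Z_{i,y}b_y$ satisfies $M(\zeta,b_n)=0$, and $M(b_n,b_n)>0$. So
\eqref{eq:AF} gives $M(\zeta,\zeta)\le0$, that is,
\[
Z_{i,x}^2\,h_{xy}+Z_{i,y}^2\,h_{yx}\le2\,Z_{i,x}Z_{i,y}Z_{i,n}.
\]
In terms of the positive numbers $t_{xy}=h_{xy}Z_{i,x}/(Z_{i,y}Z_{i,n})$, this reads
\begin{equation}\label{eq:t}
t_{xy}+t_{yx}\le2.
\end{equation}

For $x<n$, expanding $L_x$ along row $i$ gives
$L_x=2A_{ix}Z_{i,n}+\sum_{y\ne x,n}A_{iy}h_{xy}$. Therefore
\begin{equation}\label{eq:ratio}
\frac{W_{ix}}{T_{ix}}=\frac{Z_{i,x}L_x}{Z\,Z_{i,n}}
=2W_{ix}+\sum_{y\ne x,n}W_{iy}\,t_{xy}.
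\end{equation}
This is at most $2$ by \eqref{eq:t}, which proves the first claim. Next, multiply
\eqref{eq:ratio} by $W_{ix}$, sum over $x<n$, and apply \eqref{eq:t} to each unordered
pair $\{x,y\}$. After adding the term $x=n$, we obtain
\[
\sum_x\frac{W_{ix}^2}{T_{ix}}
\le\sum_{x<n}W_{ix}^2+(1-W_{in})^2+W_{in}
=1+\sum_xW_{ix}^2-W_{in}.
\]
Summing over $i$ proves the second claim. For $n\le2$ there are no pairs $x,y$, and
the same formulas hold with empty sums. \qed

\subsection{Proof of Lemma \ref{lem:pairs}}\label{app:pairs}

Write $\bar p=\sum_{i\in I}p_i$ and $\bar q=\sum_{i\in I}q_i$. Then $G(I)$ is the
Jensen gap
\[
\sum_{i\in I}q_i\,\varphi(p_i/q_i)-\bar q\,\varphi(\bar p/\bar q)
\]
of the function $\varphi(r)=r\log r$. The gap is linear in $\varphi$ and vanishes on
affine functions. Put $z_i=p_i-sq_i$, with positive and negative parts $z_i^\pm$.
The functions $r\mapsto(r-s)^+$ and $r\mapsto(s-r)^+$ both have gap
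\[
\sum_{i\in I}z_i^+-\Big(\sum_{i\in I}z_i\Big)^+
=\min\Big\{\sum_{i\in I}z_i^+,\ \sum_{i\in I}z_i^-\Big\}.
\]
Since
$r\log r=r-1+\int_0^1(s-r)^+\,\dd s/s+\int_1^\infty(r-s)^+\,\dd s/s$, it follows that
\[
G(I)=\int_0^\infty\min\Big\{\sum_{i\in I}z_i^+,\ \sum_{i\in I}z_i^-\Big\}
\,\frac{\dd s}{s}.
\]
The minimum of two nonnegative numbers is subadditive in each argument, so the
minimum above is at most $\sum_{i,j\in I}\min\{z_i^+,z_j^-\}$. The terms with $i=j$
vanish. For $i\ne j$, checking the possible signs gives
\[
\min\{z_i^+,z_j^-\}+\min\{z_j^+,z_i^-\}=\min\{z_i^++z_j^+,\ z_i^-+z_j^-\},
\]
which is the corresponding minimum for $G(\{i,j\})$. Integrating completes the
proof. \qed

\subsection{Proof of Lemma \ref{lem:info}}\label{app:info}

For a doubly stochastic matrix $B$, let $\Phi(B)$ be the largest entropy of a
distribution on $\Scal_n$ with marginals $B$, and let
$\Tcal(B)=\sum_iH(B_i)-\Phi(B)$. We use standard facts about finite exponential
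families \citep[Chapter 3]{wj}. The function $\Phi$ is concave and upper
semicontinuous, and hence continuous on closed segments. Every positive doubly
stochastic $B$ is the matrix of marginals of $\nu_{A'}$ for some positive $A'$, and
any such $\nu_{A'}$ attains $\Phi(B)$. Near such a point $\Phi$ is smooth on the doubly
stochastic matrices, and its derivative in a direction $U$ with zero row and column
sums is $-\sum_{i,x}U_{ix}\log A'_{ix}$.

\paragraph{Step 1: a Lipschitz bound for $\Tcal$.}
Let $T$ be the scaling of $A'$ given by Lemma \ref{lem:af}. Row and column factors
cancel against $U$, so the derivative of $\Tcal$ at $B$ in the direction $U$ is
$-\sum_{i,x}U_{ix}\log(B_{ix}/T_{ix})$. Since $(\log t)^2\le t+1/t-2$, Lemma
\ref{lem:af} gives
\[
\sum_{i,x}B_{ix}\Big(\log\frac{B_{ix}}{T_{ix}}\Big)^2
\le\sum_{i,x}\frac{B_{ix}^2}{T_{ix}}-n\le\|B\|^2.
\]
By Cauchy--Schwarz, the derivative is at most
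$\|B\|\,(\sum_{i,x}U_{ix}^2/B_{ix})^{1/2}$ in absolute value.

Now let $W'$ be any doubly stochastic matrix, and define $h\ge0$ by
$h^2=\sum_{i,x}(\sqrt{W'_{ix}}-\sqrt{W_{ix}})^2$. Apply the preceding bound with
$B=(1-s)W+sW'$ and $U=W'-W$, for $0<s<1$. Cauchy--Schwarz also gives
\[
(\sqrt w+\sqrt{w'})^2\le\frac{(1-s)w+sw'}{s(1-s)},
\qquad\textnormal{so}\qquad
\sum_{i,x}\frac{U_{ix}^2}{B_{ix}}\le\frac{h^2}{s(1-s)}.
\]
Integrating over $s$, and using $\|B\|\le(1-s)\|W\|+s\|W'\|$, we find
\begin{equation}\label{eq:lip}
|\Tcal(W)-\Tcal(W')|\le\frac\pi2\,h\,\big(\|W\|+\|W'\|\big)
\le\frac{h^2}{2}+4\|W\|^2+4\|W'\|^2.
\end{equation}

\paragraph{Step 2: conditioning.}
Let $W'$ be the random $n\times n$ matrix of marginals of $\sigma$ given $\sigma_J$.
Then $\E\,W'=W$, and the quantity to be bounded is the finite number
$K=\E\sum_{i\notin J}\KL{W'_i}{W_i}$. We have $\Phi(W)=H(\sigma)$ and
$\E\,\Phi(W')\ge H(\sigma\mid\sigma_J)$. Hence
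\[
\Tcal(W)-\E\,\Tcal(W')\ge K+\sum_{i\in J}H(\sigma(i))-H(\sigma_J)\ge K.
\]
Each row contributes to $h^2$ at most $2$, and also at most $\KL{W_i'}{W_i}$. Thus
$\E\,h^2\le2|J|+K$. Applying \eqref{eq:young} with $b=16$ to the rows outside $J$ gives
\[
\E\,\|W'\|^2\le|J|+\frac{K}{16}+\frac{e^{16}}{16}\|W\|^2.
\]
Taking expectations in \eqref{eq:lip}, we conclude that
\[
K\le\frac34K+5|J|+\Big(4+\frac{e^{16}}4\Big)\|W\|^2.
\]
This proves the lemma with $C_0=16+e^{16}$, a constant that we have not tried to
optimize. \qed

\section{Proofs of auxiliary results}

\subsection{Proof of Proposition \ref{prop:lower}}\label{app:lower}

We use Maclaurin's inequality: for nonnegative $z_1,\dots,z_n$,
\[
\E_{|I|=k}\prod_{i\in I}z_i\le\Big(\frac1n\sum_iz_i\Big)^k.
\]

For (a), the entries of $X_I$ are almost surely distinct. By Maclaurin's inequality,
$k$ i.i.d.\ draws from any distribution on $[n]$ are distinct with probability at most
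$\prod_{r<k}(1-r/n)\le e^{-k(k-1)/(2n)}$. The same holds for mixtures, and the claim
follows by data processing.

Part (b) uses the familiar gap between conditional and unconditional likelihoods for
matched pairs, an instance of the phenomenon of \citet{ns}. As $\eta\to0$, we have
$Q\{X_i=i\}\to4/5$ for $i\le2m$, and the limit of $D_Q$ is at most $34m/25+1<3m$.

Given a base measure $P$, let $\pi_i=(P\circ\lambda_i)(\{i\})$ for $i\le2m$, and let
$\pi_i=0$ otherwise. Suppose that $P$ gives masses $p,q$ to the points of one of the
first $m$ blocks. The two corresponding $\pi_i$ vanish if $p=q=0$, and otherwise
their sum is at most
\[
\frac{2p}{2p+q}+\frac{2q}{p+2q}=1+\frac{3pq}{2p^2+5pq+2q^2}\le\frac43.
\]
Let $N_I=\#\{i\in I:i\le2m,\ X_i=i\}$. By Maclaurin's inequality,
\[
\E_{|I|=k}\,\E_{P\circ\lambda_I}\big[(6/5)^{N_I}\big]
=\E_{|I|=k}\prod_{i\in I}\Big(1+\frac{\pi_i}5\Big)
\le\exp\Big(\frac{4km}{15n}\Big).
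\]
This remains true after averaging over $P\sim\mu$, because $\mu$ does not depend on
$I$. Apply the variational inequality $\KL{Q_I}{M}\ge\E_{Q_I}f-\log\E_Me^f$ with
$M=(P\circ\lambda_I)_\mu$ and $f=N_I\log(6/5)$. Averaging over $I$ and using Jensen's
inequality gives
\[
\E_{|I|=k}\,\KL{Q_I}{(P\circ\lambda_I)_\mu}
\ge\frac{km}{n}\Big(\frac85\log\frac65-\frac4{15}-o(1)\Big),
\]
where $o(1)\to0$ as $\eta\to0$, uniformly in $\mu$. Since
$\frac85\log\frac65-\frac4{15}>\frac1{50}$, the proof is complete. \qed

\subsection{Proofs of Corollaries \ref{cor:infinite} and \ref{cor:conformal}}
\label{app:cor}

Part (a) of Corollary \ref{cor:infinite} is Theorem \ref{thm:main} applied to
$Q_{[n]}$. For part (b), call a $k$-element set $I$ good if $\varepsilon(I)\le1/k$, and
bad otherwise. By Ramsey's theorem, every infinite set of indices has an infinite
subset whose $k$-element subsets are all good or all bad. The second case contradicts
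Theorem \ref{thm:main}, applied to $n$ of those indices with $n$ large. We can
therefore find nested infinite subsets $\mathcal N_1\supseteq\mathcal N_2\supseteq
\cdots$ of the given set such that all $k$-element subsets of $\mathcal N_k$ are good.
Any increasing sequence with $i_k\in\mathcal N_k$ has the required property.

For Corollary \ref{cor:conformal}, condition on $Y$ as in Proposition
\ref{prop:reduce}, and put $r_x=r(Y_x;Y)$. The event $\{\widehat p_i\le\alpha\}$ is
$\{\sigma(i)\in E_i\}$, where
\[
E_i=\Big\{x:\sum_yS_{iy}\mathbf 1\{r_y\ge r_x\}\le\alpha\Big\}.
\]
If $E_i$ is nonempty, considering an element with the smallest score shows that
$\sum_{x\in E_i}S_{ix}\le\alpha$. So the conditional probability of the event is at
most $\alpha+\dtv(W_i,S_i)$. Average over $i$ and $Y$, and apply Pinsker's
inequality, Jensen's inequality and \eqref{eq:lln}. \qed

\end{document}
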